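\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[textheight=630pt,textwidth=468pt,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\Lq}[1]{\big\Vert #1\big\Vert_{L^q}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\mathbb{S}^p}
\newcommand{\Gauss}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\mean}{\mathbb{E}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diam}{diam}
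\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Sharp bounds for masked Toeplitz covariance estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $p\times p$ Toeplitz covariance matrix can be estimated from $n$ observations by averaging the sample covariance matrix along its diagonals and multiplying the result entrywise by a Toeplitz mask. Kabanava and Rauhut gave an upper bound on the spectral norm error of this estimator under the convex concentration property. We show that Gaussian white noise is the worst distribution in this class, up to a universal constant, for every mask, dimension, sample size and moment of the error. We evaluate the resulting expected error by entropy integrals for all masks of bandwidth at most $p/2$, and we sharpen the earlier explicit bound for arbitrary masks. In particular, a general Toeplitz covariance matrix can be estimated to accuracy $\eps$ from $O(\eps^{-2}\log p)$ samples instead of $O(\eps^{-2}\log^2p)$, and this is optimal. We also determine the minimax rate for every sparsity pattern. The proofs rest on a comparison theorem for quadratic forms and on a van Trees inequality for the spectral norm.
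\end{abstract}

\section{Introduction}

\subsection{Masked covariance estimation}

Let $X_1,\ldots,X_n$ be independent copies of a mean-zero random vector $X\in\RR^p$, $p\geq2$, with covariance matrix $\Sigma$. The sample covariance matrix $\hat\Sigma_n=\frac1n\sum_{i}X_iX_i^T$ generally needs $n\geq p$ observations to approximate $\Sigma$ in the spectral norm $\norm{\cdot}$. Fewer suffice if one knows where the important entries of $\Sigma$ lie. Levina and Vershynin \cite{LV} encode this knowledge in a symmetric mask $M$ and study the entrywise product $M\cdot\hat\Sigma_n$. Its error is at most the sum of the deterministic bias $\norm{M\cdot\Sigma-\Sigma}$ and the variance term $\norm{M\cdot\hat\Sigma_n-M\cdot\Sigma}$. For Gaussian data and a $0/1$ mask with at most $m$ ones per column, they prove
\begin{equation}\label{eq:LV}
\mean\norm{M\cdot\hat\Sigma_n-M\cdot\Sigma}\leq C\log^3(2p)\brac{\sqrt{\frac mn}+\frac mn}\norm{\Sigma}.
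\end{equation}
Chen, Gittens and Tropp \cite{CGT} lowered the powers of the logarithm and allowed more general distributions.

Throughout, $C$ and $c$ are positive universal constants that may change from line to line, and $a\asymp b$ means $cb\leq a\leq Cb$.

\subsection{Masked estimators of Toeplitz covariance matrices}

For $a=(a_\ell)_{\ell=0}^{p-1}$ let $T(a)=[a_{|s-t|}]_{s,t=1}^p$. The covariance matrix of a stationary signal has this Toeplitz form. One then replaces $\hat\Sigma_n$ by
\[
\tilde\Sigma_n=T(\tilde\sigma),\qquad\tilde\sigma_\ell=\frac1{p-\ell}\sum_{s=1}^{p-\ell}(\hat\Sigma_n)_{s,s+\ell},
\]
and uses a Toeplitz mask $M=T(\omega)$. Cai, Ren and Zhou \cite{CRZ} analyzed banding and tapering masks for Gaussian data. Kabanava and Rauhut \cite{KR} treated general masks and distributions with the convex concentration property (c.c.p., see Definition~\ref{def:ccp}). Their bound involves the norms
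\[
\norm{\omega}_{1,*}=\sum_{\ell=0}^{p-1}\frac{|\omega_\ell|}{p-\ell},\qquad\norm{\omega}_{2,*}=\Big(\sum_{\ell=0}^{p-1}\frac{\omega_\ell^2}{p-\ell}\Big)^{1/2}.
\]

\begin{theorem}[{\cite[Theorem 3]{KR}}]\label{th:KR}
Suppose that $\Sigma$ is Toeplitz, that $X$ has the c.c.p.\ with constant $K$, and that $\omega\geq0$. For $t>0$, with probability at least $1-Cpe^{-t}$,
\[
\norm{M\cdot\tilde\Sigma_n-M\cdot\Sigma}\leq CK^2\brac{\norm{\omega}_{2,*}\sqrt{\frac tn}+\norm{\omega}_{1,*}\frac tn}.
\]
The same bound with $t=\log p$ holds in expectation.
\end{theorem}

Without a mask, that is, for $\omega\equiv1$, this requires a number of samples of order $\log^2p$. The same order appears in the work of Eldar, Li, Musco and Musco \cite{ELMM}, who note that $\log p$ suffices for circulant matrices. Other later work treats thresholding and quantization \cite{MYDRC,CC} and smooth spectral densities \cite{KK}. We are not aware of an improvement of Theorem~\ref{th:KR} for general masks.

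\subsection{Our contribution}

Let $G_1,\ldots,G_n\sim\Gauss(0,\Id)$ be independent. For $q\geq1$ we denote by
\[
R_{n,q}(\omega)=\big(\mean\norm{M\cdot\tilde\Sigma_n-M\cdot\Id}^q\big)^{1/q}\quad\text{for }X_i=G_i,\qquad R_n(\omega)=R_{n,1}(\omega),
\]
the error for white noise. The leading term of $R_n(\omega)$ is described by the Gaussian width of the mask,
\[
\Gamma(\omega)=\mean\Big\Vert T\Big(\Big(\frac{\omega_\ell\,g_\ell}{\sqrt{p-\ell}}\Big)_{\ell=0}^{p-1}\Big)\Big\Vert.
\]
Here and below the $g_\ell$ are independent standard normal variables. We also put $\kappa(\omega)=\min\{\norm{\omega}_{1,*},\norm{\omega}_\infty\}$. Functions of $\omega$ are taken entrywise.

\begin{theorem}\label{th:main}
Suppose that $\Sigma$ is Toeplitz and that $X$ has the c.c.p.\ with constant $K$. Let $n\geq1$ and $M=T(\omega)$, where $\omega\in\RR^p$ is arbitrary.
\begin{enumerate}[(a)]
\item For every $q\geq1$,
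\[
\big(\mean\norm{M\cdot\tilde\Sigma_n-M\cdot\Sigma}^q\big)^{1/q}\leq CK^2R_{n,q}(\omega).
\]
\item The error for white noise satisfies
\[
c\,\frac{\Gamma(\omega)}{\sqrt n}\leq R_n(\omega)\leq C\brac{\frac{\Gamma(\omega)}{\sqrt n}+\frac{\Gamma(\sqrt{|\omega|})^2}{n}}.
\]
\item For every $t\geq1$, with probability at least $1-e^{-t}$,
\[
\norm{M\cdot\tilde\Sigma_n-M\cdot\Sigma}\leq CK^2\brac{\frac{\Gamma(\omega)+\sqrt{\kappa(\omega^2)t}}{\sqrt n}+\frac{\Gamma(\sqrt{|\omega|})^2+\kappa(\omega)t}{n}}.
\]
\end{enumerate}
\end{theorem}

The vector $X\sim\Gauss(0,\frac12K^2\Id)$ has the c.c.p.\ with constant $K$, and its error is $\frac12K^2R_{n,q}(\omega)$. So for each individual choice of $\omega,p,n,q$ and $K$, only the universal constant in (a) can be improved.

For a direct comparison with Theorem~\ref{th:KR} we introduce the maximal average
\[
[\omega]=\max_{1\leq d\leq p}\frac1d\sum_{\ell=p-d}^{p-1}|\omega_\ell|\leq\kappa(\omega).
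\]

\begin{corollary}\label{cor:explicit}
Let $1\leq m\leq p-1$ and $\omega_\ell=0$ for $\ell>m$. Then $\Gamma(\omega)^2\leq C[\omega^2]\log(2m)$. Hence, in the setting of Theorem~\ref{th:main},
\[
\mean\norm{M\cdot\tilde\Sigma_n-M\cdot\Sigma}\leq CK^2\brac{\sqrt{\frac{[\omega^2]\log(2m)}{n}}+\frac{[\omega]\log(2m)}{n}}.
\]
\end{corollary}

Since $\kappa(\omega)\leq\norm{\omega}_{1,*}$ and $\kappa(\omega^2)\leq\norm{\omega}_{2,*}^2$, Theorem~\ref{th:main} contains both assertions of Theorem~\ref{th:KR}. For banding and tapering masks of any width, both terms of the new bound have the right order.

\begin{corollary}\label{cor:band}
Let $1\leq m\leq p-1$ and $\norm{\omega}_\infty\leq1$, with $\omega_\ell=1$ for $\ell\leq m/2$ and $\omega_\ell=0$ for $\ell>m$. Then
\[
R_n(\omega)\asymp\sqrt{\frac{m\log(2m)}{np}}+\frac{m\log(2m)}{np}.
\]
In particular, in the setting of Theorem~\ref{th:main},
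\begin{equation}\label{eq:unmasked}
\mean\norm{\tilde\Sigma_n-\Sigma}\leq CK^2\brac{\sqrt{\frac{\log p}{n}}+\frac{\log p}{n}}.
\end{equation}
\end{corollary}

For $m\leq p/2$ the upper bound can also be obtained by running the proof in \cite{KR} on a coarser grid. That argument does not give \eqref{eq:unmasked}, where Theorem~\ref{th:KR} has $\log^2p$ in both places.

The width $\Gamma$ also governs what any estimator can achieve. For $S\subset\{0,\ldots,p-1\}$ let $\mathcal F_S$ be the set of Toeplitz matrices $0\preceq\Sigma\preceq\Id$ whose first row is supported in $S$.

\begin{theorem}\label{th:minimax}
Let $0\in S$ and let $X_1,\ldots,X_n\sim\Gauss(0,\Sigma)$ be independent. Then
\[
\inf_\Psi\sup_{\Sigma\in\mathcal F_S}\mean\norm{\Psi(X_1,\ldots,X_n)-\Sigma}\asymp\min\Big\{1,\frac{\Gamma(\mathbf 1_S)}{\sqrt n}\Big\},
\]
where the infimum runs over all estimators. The rate is attained by $T(\mathbf 1_S)\cdot\tilde\Sigma_n$ if $n\geq\Gamma(\mathbf 1_S)^2$, and by the zero matrix otherwise.
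\end{theorem}

Letting $n\to\infty$ in Corollary~\ref{cor:band} and Theorem~\ref{th:main}(b) gives $\Gamma(\mathbf 1)^2\asymp\log p$. Thus, for $0<\eps\leq c$, the sample complexity of estimating a general Toeplitz covariance matrix is of order exactly $\eps^{-2}\log p$.

\begin{remark}\label{rem:general}
Propositions~\ref{prop:compare} and~\ref{prop:factor} below do not use the Toeplitz structure, and we prove Theorem~\ref{th:minimax} for every linear space of symmetric matrices containing $\Id$. For example, let $M$ be a mask as in \eqref{eq:LV} and let $W$ be a standard Gaussian symmetric matrix. Then $\mean\norm{M\cdot W}\leq C\sqrt{m+\log p}$ by \cite[Theorem 1.1]{BvH}. Under the c.c.p., Proposition~\ref{prop:factor} therefore gives
\[
\mean\norm{M\cdot\hat\Sigma_n-M\cdot\Sigma}\leq CK^2\brac{\sqrt{\frac{m+\log p}{n}}+\frac{m+\log p}{n}}.
\]
\end{remark}

\begin{remark}
We use the c.c.p.\ only through the Hanson--Wright inequality. By \cite{RV}, our bounds therefore also cover $X=B\zeta$, where $\zeta$ has independent mean-zero subgaussian entries, with $K=C\norm{B}\max_j\norm{\zeta_j}_{\psi_2}$.

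An extension under moment assumptions is asked for in \cite[Remark 1]{KR}. Moments of linear marginals are not enough for this. Let $X=\eta G_1$ with $\eta$ independent of $G_1$ and uniform on $\{0,\sqrt2\}$, and let $\omega=(1,0,\ldots,0)$. This vector is subgaussian with $\Sigma=\Id$. Conditioning on the copies of $\eta$ shows that the expected error is at least $c/\sqrt n$, whereas $R_n(\omega)\asymp1/\sqrt{np}$.
\end{remark}

\subsection{Bounds in terms of the spectral density of the mask}

The spectral density of $A=T(a)$ is $f_A(x)=\sum_{|\ell|<p}a_{|\ell|}e^{i\ell x}$. Let $\cO=\{f_M(\cdot-x):x\in[-\pi,\pi]\}$. For $r\in\{2,\infty\}$ let $N_r(\eps)$ be the least number of closed $L^r$-balls of radius $\eps$ with centers in $\cO$ that cover $\cO$, where Lebesgue measure is normalized to have mass one. Define
\[
E_2(\omega)=\norm{f_M}_2+\int_0^\infty\!\sqrt{\log N_2(\eps)}\,d\eps,\qquad E_\infty(\omega)=\norm{f_M}_\infty+\int_0^\infty\!\log N_\infty(\eps)\,d\eps.
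\]

\begin{theorem}\label{th:entropy}
If $\omega_\ell=0$ for $\ell>p/2$, then for all $n\geq1$,
\[
R_n(\omega)\asymp\frac{E_2(\omega)}{\sqrt{np}}+\frac{E_\infty(\omega)}{np}.
\]
\end{theorem}

Together with Theorem~\ref{th:main}(a), this is a deterministic formula for the worst expected error under the c.c.p. For general masks of larger bandwidth, Theorem~\ref{th:main}(b) gives $R_n(\omega)\asymp\Gamma(\omega)/\sqrt n$ once $n\geq\Gamma(\sqrt{|\omega|})^4/\Gamma(\omega)^2$. We do not have a formula for $R_n(\omega)$ that covers all such masks at smaller $n$.

The quantity $E_2$ is familiar from random Fourier series \cite{MP}. Indeed, for $S\subset[0,p/2]$, Lemma~\ref{lem:symbol} and the contraction principle give $\Gamma(\mathbf 1_S)\asymp p^{-1/2}\mean\sup_x|\sum_{\ell\in S}g_\ell\cos\ell x|$. By the classical theorems of Salem--Zygmund and Sidon, $\Gamma(\mathbf 1_S)^2$ has order $s\log(2s)/p$ for $S=\{0,d,\ldots,(s-1)d\}$ and order $s^2/p$ for $S=\{0,3,9,\ldots,3^{s-1}\}$. The minimax rate thus depends on the arithmetic structure of $S$, which the weighted cardinality used in \cite{KR} does not detect.

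\subsection{Positive semidefinite estimator}

If positivity is required, let $\Sigma^*$ be a positive semidefinite Toeplitz matrix closest to $M\cdot\tilde\Sigma_n$ in the spectral norm. It can be found by semidefinite programming. Since $\Sigma$ is a competitor,
\[
\norm{\Sigma^*-\Sigma}\leq2\norm{M\cdot\tilde\Sigma_n-M\cdot\Sigma}+2\norm{M\cdot\Sigma-\Sigma}.
\]
This standard argument transfers all our upper bounds to $\Sigma^*$.

\section{Preliminaries}

We equip the space $\Sym$ of real symmetric matrices with the inner product $\ip{A,B}=\operatorname{tr}(AB)$. The Frobenius and nuclear norms are $\norm{\cdot}_F$ and $\norm{\cdot}_{S_1}$. Let $W$ be a standard Gaussian vector of $\Sym$, so that $\ip{A,W}\sim\Gauss(0,\norm{A}_F^2)$, and let
\[
\Xi_n=\frac1n\sum_{i=1}^nG_iG_i^T-\Id.
\]
Averaging along diagonals is the orthogonal projection $P$ of $\Sym$ onto the Toeplitz matrices. The maps $P_\omega A=T(\omega)\cdot PA$ are self-adjoint and satisfy $P_\omega P_{\omega'}=P_{\omega\omega'}$. If $\Sigma$ is Toeplitz, then $M\cdot\tilde\Sigma_n-M\cdot\Sigma=P_\omega(\hat\Sigma_n-\Sigma)$.

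The first row of $PW$ has independent entries, of variance $1/p$ for $\ell=0$ and $1/(2(p-\ell))$ for $\ell\geq1$. The contraction principle therefore yields
\begin{equation}\label{eq:width}
\mean\norm{P_\omega W}\asymp\Gamma(\omega)=\Gamma(|\omega|).
\end{equation}

\subsection{The convex concentration property}

\begin{definition}\label{def:ccp}
The vector $X$ has the c.c.p.\ with constant $K$ if, for each convex $1$-Lipschitz function $\phi$, the variable $\phi(X)$ is integrable and $\PP(|\phi(X)-\mean\phi(X)|\geq t)\leq2e^{-t^2/K^2}$ for all $t>0$.
\end{definition}

Adamczak \cite{Adamczak} proved that a mean-zero vector with this property satisfies
\[
\PP\big(|\ip{A,XX^T-\Sigma}|\geq t\big)\leq2\exp\Big(-c\min\Big\{\frac{t^2}{K^4\norm{A}_F^2},\frac{t}{K^2\norm{A}}\Big\}\Big).
\]
Testing with linear $\phi$ gives $\norm{\Sigma}\leq2K^2$. We pass from tails to exponential moments as in \cite[Theorem 2.3]{BLM} and multiply $K$ by a universal constant. This gives
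\begin{equation}\label{eq:HW}
\norm{\Sigma}\leq K^2,\qquad\mean e^{\ip{A,XX^T-\Sigma}}\leq e^{K^4\norm{A}_F^2}\quad\text{for all }A\in\Sym\text{ with }\norm{A}\leq K^{-2}.
\end{equation}
From now on we assume only $\mean X=0$ and \eqref{eq:HW}. A vector $X\sim\Gauss(0,\Sigma)$ satisfies \eqref{eq:HW} with $K^2=4\norm{\Sigma}$.

Write $Z(A)=\ip{A,\hat\Sigma_n-\Sigma}$. Independence and Chernoff's bound imply
\begin{equation}\label{eq:Bernstein}
\PP\Big(|Z(A)|>2K^2\Big(\norm{A}_F\sqrt{\frac un}+\norm{A}\frac un\Big)\Big)\leq2e^{-u},\qquad u>0.
\end{equation}
For a unit vector $v$, the choice $A=vv^T/K^2$ in \eqref{eq:HW} gives $\mean e^{\ip{X,v}^2/K^2}\leq e^2$. So $X$ is subgaussian, and by independence the stacked vector $Y=(X_1,\ldots,X_n)$ satisfies
\begin{equation}\label{eq:subg}
\mean e^{\ip{v,Y}}\leq e^{CK^2\norm{v}_2^2},\qquad v\in\RR^{np}.
\end{equation}

\subsection{Generic chaining}

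An increasing sequence $(\cP_k)_{k\geq0}$ of partitions of a set $V$ is admissible if $\#\cP_0=1$ and $\#\cP_k\leq2^{2^k}$. For a pseudometric $d$ and $\alpha\in\{1,2\}$ put
\[
\gamma_\alpha(V,d)=\inf\sup_{v\in V}\sum_{k\geq0}2^{k/\alpha}\diam\cP_k(v),
\]
where $\cP_k(v)$ is the cell containing $v$ and the infimum runs over admissible sequences. This functional is at least $\diam V$ and at most $C\int_0^\infty(\log N(V,d,\eps))^{1/\alpha}d\eps$, where $N$ denotes the covering number.

Let $V\subset\RR^N$ be bounded and contain $0$, and let the $\zeta_j$ be independent with density $\frac12e^{-|x|}$. Talagrand's theorems on Gaussian and exponential processes \cite{Talagrand,Talagrand94} give
\begin{equation}\label{eq:MM}
\mean\sup_{v\in V}\Big|\sum_jg_jv_j\Big|\asymp\gamma_2(V,\norm{\cdot}_2),\qquad\mean\sup_{v\in V}\Big|\sum_j\zeta_jv_j\Big|\geq c\gamma_1(V,\norm{\cdot}_\infty).
\end{equation}
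By \eqref{eq:Bernstein} and the chaining bound for mixed tails \cite[Theorem 3.5]{Dirksen}, every bounded set $\cA\subset\Sym$ containing $0$ satisfies, for $q\geq1$,
\begin{equation}\label{eq:chain}
\Lq{\sup_{\cA}|Z(A)|}\leq CK^2\brac{\frac{\gamma_2(\cA,\norm{\cdot}_F)+\sqrt q\sup_{\cA}\norm{A}_F}{\sqrt n}+\frac{\gamma_1(\cA,\norm{\cdot})+q\sup_{\cA}\norm{A}}{n}}.
\end{equation}
For $q=1$ the two suprema on the right can be omitted, as they are bounded by the diameters.

Finally, let $\Phi$ be a seminorm on $\Sym$. Jensen's inequality gives $\Phi(A)\leq2\norm{A}_F\mean\Phi(W)$. By the dual Sudakov inequality \cite[Section 3.3]{LT}, a set of Frobenius diameter $\delta$ can be split into at most $2^{2^k}$ pieces of $\Phi$-diameter at most $C2^{-k/2}\delta\mean\Phi(W)$.

\subsection{Comparison with Gaussian vectors}

We need two recent results on the convex order $\preceq_{\rm cx}$. Let $G\sim\Gauss(0,\Id_N)$.
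\begin{itemize}
\item If $\mean e^{\ip{v,Y}}\leq e^{\norm{v}_2^2/2}$ for all $v\in\RR^N$, then $cY\preceq_{\rm cx}G$. This is due to van Handel \cite{vH}.
\item If $U$ is finitely supported and $U\preceq_{\rm cx}G/2$, then there is a coupling with $\mean[G\,|\,U]=U$ in which every conditional law of $G$ given $U$ has a smooth log-concave density with respect to $\Gauss(0,\Id_N)$. This is due to Hua, Song and Tudose \cite[Proposition 3.3]{HST}.
\end{itemize}
The idea of applying this coupling to polynomials, as in the next lemma, appears in the work of Chen and Sanz-Alonso \cite{CSA} on Hilbert space norms.

\begin{lemma}\label{lem:coupling}
Suppose that $\mean e^{\ip{v,Y}}\leq e^{\norm{v}_2^2/2}$ for all $v\in\RR^N$. Let $\cB$ be a finite set of symmetric $N\times N$ matrices of nuclear norm at most $b$. Then, for $q\geq1$,
\[
\Lq{\max_{B\in\cB}|\ip{BY,Y}|}\leq C\Lq{\max_{B\in\cB}|\ip{BG,G}|}+Cb.
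\]
\end{lemma}

\begin{proof}
The vector $Y$ is an almost sure limit of its conditional expectations on finite $\sigma$-fields, and these satisfy the same hypothesis. By Fatou's lemma we may assume that $Y$ is finitely supported. Take the above coupling for $U=cY$, with $c$ small enough. The Brascamp--Lieb inequality \cite{BL} gives $0\preceq\Cov(G\,|\,Y)\preceq\Id$. So the last term in
\[
\mean[\ip{BG,G}\,|\,Y]=c^2\ip{BY,Y}+\ip{B,\Cov(G\,|\,Y)}
\]
has modulus at most $b$. Take the maximum over $B$ and apply Jensen's inequality.
\end{proof}

The following elementary facts are the source of our lower bounds.

\begin{lemma}\label{lem:chi}
Let $\xi_j$ be independent copies of $\chi_n^2/n-1$, and let $\Phi$ be a seminorm.
\begin{enumerate}[(i)]
\item For finitely many vectors $x_j$ and $q\geq1$, we have $\Lq{\Phi(\sum_j\xi_jx_j)}\geq\frac1{2\sqrt n}\Lq{\Phi(\sum_jg_jx_j)}$.
\item If $u_j\in\RR^p$ and $\sum_ju_ju_j^T\preceq\Id$, then $\mean\Phi(\Xi_n)\geq\mean\Phi(\sum_j\xi_ju_ju_j^T)$.
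\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $H,H'\sim\Gauss(0,\Id_n)$ be independent. The difference of two independent copies of $\xi_j$ has the law of $\frac1n\ip{H+H',H-H'}$, which is the law of $\frac2n\norm{H}_2\,g_j$. Symmetrize, and use Jensen's inequality to replace each factor $\norm{H}_2$ by its mean, which is at least $\sqrt n/2$.

(ii) Write $G_i=\sum_jg_{ij}u_j+G_i'$ with independent $G_i'\sim\Gauss(0,\Id-\sum_ju_ju_j^T)$. The conditional expectation of $\Xi_n$ given all $g_{ij}^2$ is $\sum_j(\frac1n\sum_ig_{ij}^2-1)u_ju_j^T$.
\end{proof}

\subsection{Toeplitz and Hankel matrices}

Every $A=T(a)$ satisfies $\norm{A}\leq\norm{f_A}_\infty$. For a trigonometric polynomial $f=\sum_{|\ell|\leq m}c_\ell e^{i\ell x}$, the inequalities of Bernstein and Szeg\H{o} \cite[Chapter X.3]{Zygmund} bound both $f'$ and $\sum|\ell|c_\ell e^{i\ell x}$ by $m\norm{f}_\infty$. The first bound shows that on any grid of at least $4m$ equally spaced points $\theta_j$ of the circle,
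\begin{equation}\label{eq:grid}
\norm{f}_\infty\leq5\max_j|f(\theta_j)|.
\end{equation}

\begin{lemma}\label{lem:symbol}
Let $A=T(a)$ with $a_\ell=0$ for $\ell>p/2$, and put $f_A^\flat(x)=\sum_{|\ell|<p}(1-|\ell|/p)a_{|\ell|}e^{i\ell x}$. Then
\[
\norm{f_A^\flat}_\infty\leq\norm{A}\leq\norm{f_A}_\infty\leq2\norm{f_A^\flat}_\infty,\qquad\norm{A}_F^2\leq2p\norm{f_A^\flat}_2^2.
\]
\end{lemma}

\begin{proof}
The number $f_A^\flat(x)$ is the quadratic form of $A$ at the unit vector $p^{-1/2}(e^{isx})_s$. Szeg\H{o}'s inequality gives $\norm{f_A-f_A^\flat}_\infty\leq\frac12\norm{f_A}_\infty$. The last claim follows from Parseval's identity.
\end{proof}

Lags close to $p$ occupy only the corners of the matrix, where the spectral density can overestimate the norm. For these lags we use a theorem of Nishry and Paquette \cite[Section 1.4]{NP} on Gaussian Hankel matrices. After taking real parts, it implies that for $b_k\geq0$,
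\begin{equation}\label{eq:NP}
\mean\big\Vert[b_{s+t-1}g_{s+t-1}]_{s,t=1}^p\big\Vert^2\leq C\log(2p)\,\max_{j\geq0}\sum_{2^j\leq k<2^{j+1}}b_k^2.
\end{equation}

Our last lemma plays the role that the Fourier basis plays for circulant matrices. It holds without any restriction on the bandwidth.

\begin{lemma}\label{lem:frame}
There are finitely many $u_j\in\RR^p$ such that $\sum_ju_ju_j^T\preceq\Id$ and $\sum_j\ip{Au_j,u_j}^2\geq c\norm{A}_F^2$ for every $A=T(a)$.
\end{lemma}

\begin{proof}
Let $I,J\subset\{1,\ldots,p\}$ be intervals with $d$ elements each, with coordinate projections $\Pi_I,\Pi_J$. For $\theta\in\{\pi j/d:0\leq j<2d\}$ put
\[
x_\theta=(2d)^{-1/2}(e^{is\theta}\mathbf 1_I(s))_s,\qquad y_\theta=(2d)^{-1/2}(e^{is\theta}\mathbf 1_J(s))_s.
\]
Attach to $(I,J)$ the $16d$ vectors $u=x\pm y$, where $x$ is the real or imaginary part of $x_\theta$ and $y$ is the real or imaginary part of $y_\theta$. They satisfy $\sum_uuu^T=4(\Pi_I+\Pi_J)$. Let $N(r)$ be the number of pairs $(s,t)\in I\times J$ with $t-s=r$. It is supported on $2d-1$ consecutive integers, so polarization and Parseval's identity give
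\begin{equation}\label{eq:pair}
\sum_u\ip{Au,u}^2\geq4\sum_\theta|x_\theta^*Ay_\theta|^2=\frac2d\sum_rN(r)^2a_{|r|}^2.
\end{equation}

We use the pair $I=J=\{1,\ldots,p\}$, together with the pairs $I=\{b,\ldots,4b-1\}$, $J=p+1-I$ for all $b\in\{1,2,4,\ldots\}$ with $4b\leq p$. Each index lies in at most six of these intervals. Hence all the attached vectors together satisfy $\sum uu^T\preceq24\Id$.

Fix $0\leq\ell<p$ and let $k=p-\ell$. If $k\geq p/4$, the first pair has $\frac2dN(\ell)^2=2k^2/p\geq k/2$. Otherwise choose the power of two $b$ with $3b\leq k+2<6b$, so that $b\leq k<p/4$. For the corresponding pair, $N(\ell)$ counts the solutions of $s+s'=k+1$ in $I^2$. Therefore
\[
N(\ell)=\min\{k+2-2b,\,8b-2-k\}\geq b,\qquad\frac2dN(\ell)^2\geq\frac{2b}3\geq\frac k9.
\]
Summing \eqref{eq:pair} over all pairs gives at least $\frac19\sum_\ell(p-\ell)a_\ell^2\geq\frac1{18}\norm{A}_F^2$. It remains to divide all vectors by $\sqrt{24}$.
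\end{proof}

\section{Proof of main results}

We begin with two estimates in which $\Sigma$ need not be Toeplitz.

\begin{proposition}\label{prop:compare}
Let $X$ have mean zero and satisfy \eqref{eq:HW}. For every seminorm $\Phi$ on $\Sym$ and every $q\geq1$,
\[
\Lq{\Phi(\hat\Sigma_n-\Sigma)}\leq CK^2\brac{\Lq{\Phi(\Xi_n)}+\frac{\mean\Phi(W)}{\sqrt n}}.
\]
\end{proposition}

\begin{proof}
We split each link of a chain according to the size of its eigenvalues. This is a matrix version of Talagrand's splitting into small and large coordinates \cite{Talagrand}.

By scaling and monotone convergence we may assume that $K=1$ and that $\Phi(B)=\max_{A\in\cA}|\ip{A,B}|$ for a finite set $\cA\ni0$. All maxima below are over $\cA$. Put
\[
Z_0(A)=\ip{A,\Xi_n},\qquad a=\Lq{\Phi(\Xi_n)},\qquad b=\mean\Phi(W)/\sqrt n.
\]
Note that $Z_0$ satisfies \eqref{eq:Bernstein} with $K=2$.

Take a nearly optimal admissible sequence for $\gamma_2(\cA,\norm{\cdot}_F)$. Choose one point in each cell, and let $\pi_k(A)$ be the point chosen in $\cP_k(A)$. The link $D_k=\pi_k(A)-\pi_{k-1}(A)$ takes at most $2^{2^k}$ values as $A$ varies, and $\pi_k(A)=A$ for large $k$. By \eqref{eq:MM},
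\begin{equation}\label{eq:links}
\sum_{k\geq1}2^{k/2}\norm{D_k}_F\leq C\sqrt n\,b\qquad\text{for all }A\in\cA.
\end{equation}
Write $D_k=D_k'+D_k''$, where $D_k'$ is the part of the spectral decomposition with eigenvalues of modulus at most $\sqrt n\,2^{-k/2}\norm{D_k}_F$. Then
\begin{equation}\label{eq:split}
\norm{D_k'}_F\leq\norm{D_k}_F,\qquad\norm{D_k'}\leq\frac{\sqrt n}{2^{k/2}}\norm{D_k}_F,\qquad\norm{D_k''}_{S_1}\leq\frac{2^{k/2}}{\sqrt n}\norm{D_k}_F.
\end{equation}
Let $r$ be the integer with $2^r\leq q<2^{r+1}$, and decompose
\[
A=\pi_r(A)+A',\,+A''\quad\text{with}\quad A'=\sum_{k>r}D_k',\qquad A''=\sum_{k>r}D_k''.
\]

\emph{The term $\pi_r(A)$.} We have $Z_0(A)=\sum_j\lambda_j\xi_j$, where the $\lambda_j$ are the eigenvalues of $A$ and the $\xi_j$ are as in Lemma~\ref{lem:chi}. Part (i) of that lemma gives $\norm{Z_0(A)}_{L^q}\geq c\norm{A}_F\sqrt{q/n}$. Conditioning on a single Gaussian variable gives
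\[
\norm{Z_0(A)}_{L^q}\geq\frac{\norm{A}}{n}\norm{g_1^2-1}_{L^q}\geq c\norm{A}\frac qn.
\]
Integrating \eqref{eq:Bernstein} now shows that $\norm{Z(A)}_{L^q}\leq C\norm{Z_0(A)}_{L^q}\leq Ca$ for $A\in\cA$. Since $\pi_r$ takes at most $2^q$ values, all in $\cA$,
\begin{equation}\label{eq:step1}
\Lq{\max|Z(\pi_r(A))|}\leq Ca.
\end{equation}

\emph{The term $A'$.} Let $v\geq4$. By \eqref{eq:split} and \eqref{eq:Bernstein} with $u=v2^k$,
\[
\PP\big(|Z(D_k')|>4v\,2^{k/2}\norm{D_k}_F/\sqrt n\big)\leq2e^{-v2^k}.
\]
A union bound and \eqref{eq:links} yield
\[
\PP\big(\max|Z(A')|>Cvb\big)\leq\sum_{k>r}2^{2^k+1}e^{-v2^k}\leq2e^{-vq/2}.
\]
The same argument applies to $Z_0$. After integration,
\begin{equation}\label{eq:step2}
\Lq{\max|Z(A')|}+\Lq{\max|Z_0(A')|}\leq Cb.
\end{equation}

\emph{The term $A''$.} By \eqref{eq:links} and \eqref{eq:split} we have $\norm{A''}_{S_1}\leq Cb$. In particular, the centering terms $\ip{A'',\Sigma}$ and $\ip{A'',\Id}$ have modulus at most $Cb$. The block diagonal matrix $B=\frac1n\Id_n\otimes A''$ has the same nuclear norm as $A''$, and $\ip{BY,Y}=\ip{A'',\hat\Sigma_n}$ for $Y=(X_1,\ldots,X_n)$. So \eqref{eq:subg} and Lemma~\ref{lem:coupling} give
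\[
\Lq{\max|Z(A'')|}\leq C\Lq{\max|Z_0(A'')|}+Cb.
\]
Finally, $A''=A-\pi_r(A)-A'$, and so $\Lq{\max|Z_0(A'')|}\leq2a+Cb$ by \eqref{eq:step2}. Together with \eqref{eq:step1} and \eqref{eq:step2}, this proves $\Lq{\max|Z(A)|}\leq C(a+b)$.
\end{proof}

\begin{proposition}\label{prop:factor}
Let $U,V$ be self-adjoint linear maps on $\Sym$, let $\cB_1$ be the unit ball of the nuclear norm in $\Sym$, and let $\cA=VU\cB_1$. Then
\begin{equation}\label{eq:gammas}
\gamma_2(\cA,\norm{\cdot}_F)\leq C\mean\norm{UVW},\qquad\gamma_1(\cA,\norm{\cdot})\leq C\mean\norm{UW}\,\mean\norm{VW}.
\end{equation}
Consequently, if $X$ has mean zero and satisfies \eqref{eq:HW},
\[
\mean\norm{UV(\hat\Sigma_n-\Sigma)}\leq CK^2\brac{\frac{\mean\norm{UVW}}{\sqrt n}+\frac{\mean\norm{UW}\,\mean\norm{VW}}{n}}.
\]
\end{proposition}

\begin{proof}
We have $\norm{UVB}=\sup_{A\in\cA}|\ip{A,B}|$. So the first bound follows from \eqref{eq:MM}, and the last assertion follows from \eqref{eq:gammas} and \eqref{eq:chain}.

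For the second bound, \eqref{eq:MM} provides admissible partitions $\cP_k$ of $U\cB_1$ with
\[
\sum_k2^{k/2}\diam_F\cP_k(B)\leq C\mean\norm{UW}\qquad\text{for all }B\in U\cB_1.
\]
Let $\Phi(B)=\norm{VB}$. Split each cell of $\cP_k$ into at most $2^{2^k}$ pieces by the dual Sudakov inequality. This gives a partition $\mathcal Q_k$ with at most $2^{2^{k+1}}$ cells. Let $\cP_0'$ and $\cP_1'$ be trivial, and let $\cP_{k+2}'$ be the common refinement of $\mathcal Q_0,\ldots,\mathcal Q_k$. This sequence is admissible, and
\[
\sum_{k\geq0}2^k\diam_\Phi\cP_k'(B)\leq C\mean\Phi(W)\sum_{k\geq0}2^{k/2}\diam_F\cP_k(B).
\]
For the first two terms on the left we used $\Phi\leq2\mean\Phi(W)\norm{\cdot}_F$. Since $\gamma_1(\cA,\norm{\cdot})\leq\gamma_1(U\cB_1,\Phi)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We start with the lower bound in (b). Let $u_j$ be the vectors from Lemma~\ref{lem:frame}, and put $H=\sum_jg_ju_ju_j^T$. Lemma~\ref{lem:chi} gives
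\[
R_n(\omega)=\mean\norm{P_\omega\Xi_n}\geq\frac1{2\sqrt n}\mean\norm{P_\omega H}.
\]
Every Toeplitz $A\in\Sym$ satisfies $\mean\ip{A,PH}^2=\sum_j\ip{Au_j,u_j}^2\geq c\mean\ip{A,PW}^2$. Hence $PH$ has the law of $\sqrt c\,PW$ plus an independent centered Gaussian matrix. Jensen's inequality and \eqref{eq:width} yield $R_n(\omega)\geq c\Gamma(\omega)/\sqrt n$.

For (a), apply Proposition~\ref{prop:compare} to $\Phi(B)=\norm{P_\omega B}$. By the bound just proved, $\mean\Phi(W)/\sqrt n\leq CR_n(\omega)\leq CR_{n,q}(\omega)$.

For the upper bound in (b), apply Proposition~\ref{prop:factor} with $U=P_{\operatorname{sgn}(\omega)\sqrt{|\omega|}}$ and $V=P_{\sqrt{|\omega|}}$, and use \eqref{eq:width}.

For (c), consider the same set $\cA=P_\omega\cB_1$, and let $A=P_\omega B$ with $B\in\cB_1$. On the one hand, $\norm{A}\leq\norm{A}_F\leq\norm{\omega}_\infty$. On the other hand, each diagonal of $B$ sums to at most $1$ in modulus, so $A=T(a)$ with $|a_\ell|\leq|\omega_\ell|/(p-\ell)$. Together these give $\norm{A}_F^2\leq2\kappa(\omega^2)$ and $\norm{A}\leq2\kappa(\omega)$. Insert these bounds and \eqref{eq:gammas} into \eqref{eq:chain} with $q=t$, and apply Markov's inequality.
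\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Write $\omega=\omega'+\omega''$, where $\omega'$ is supported on $\ell\leq p/2$ and $\omega''$ on $\ell>p/2$. Then $\Gamma(\omega)\leq\Gamma(\omega')+\Gamma(\omega'')$.

The spectral density of the matrix defining $\Gamma(\omega')$ is a Gaussian trigonometric polynomial of degree at most $m$. Its variance at each point is at most $\frac8p\sum_\ell\omega_\ell^2\leq8[\omega^2]$. By \eqref{eq:grid} and the usual bound for a maximum of $4m$ Gaussian variables, $\Gamma(\omega')^2\leq C[\omega^2]\log(2m)$.

If $\omega''\neq0$, then $m>p/2$. Take the upper triangular part of the matrix defining $\Gamma(\omega'')$ and reverse the order of its columns. The result is distributed as the Hankel matrix in \eqref{eq:NP}, with $b_k=|\omega''_{p-k}|/\sqrt k$ for $k\leq p$ and $b_k=0$ otherwise. Since
\[
\sum_{2^j\leq k<2^{j+1}}b_k^2\leq2^{-j}\sum_{k\leq\min\{p,2^{j+1}\}}\omega_{p-k}^2\leq2[\omega^2],
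\]
we obtain $\Gamma(\omega'')^2\leq C[\omega^2]\log(2m)$. This proves the bound on $\Gamma$. Apply it to $\omega$ and to $\sqrt{|\omega|}$, and use Theorem~\ref{th:main}(a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:minimax}]
Let $L\subset\Sym$ be any linear subspace containing $\Id$, let $Q$ be the orthogonal projection onto $L$, and let $w=\mean\norm{QW}$. We show that the minimax risk over $\{\Sigma\in L:0\preceq\Sigma\preceq\Id\}$ has order $\min\{1,w/\sqrt n\}$. By \eqref{eq:width}, the theorem is the case $Q=P_{\mathbf 1_S}$.

For Gaussian data with any covariance matrix $\Sigma$, not necessarily in $L$, Proposition~\ref{prop:factor} with $U=V=Q$ gives
\begin{equation}\label{eq:proj}
\mean\norm{Q(\hat\Sigma_n-\Sigma)}\leq C\norm{\Sigma}\brac{\frac w{\sqrt n}+\frac{w^2}n}.
\end{equation}
This proves the upper bound for $n\geq w^2$. For $n<w^2$ we use that the zero matrix has risk at most $1$.

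For the lower bound we combine the integration by parts behind the van Trees inequality \cite{GL} with Gaussian smoothing of the norm. After rescaling, it suffices to consider $\Sigma_\theta=\Id+\theta$ with $\theta\in L$ and $\norm{\theta}\leq1/2$. Gradients and Laplacians are taken along the Euclidean space $L$, and $\norm{\cdot}$ still denotes the spectral norm. Recall that $\norm{A}\leq2w\norm{A}_F$ for $A\in L$.

\emph{The prior.} Let $\varphi$ be the density of $QW/(8w)$ on $L$, and let $\chi(\theta)=\min\{1,(2-4\norm{\theta})_+\}$. Markov's inequality gives $\int\chi\varphi\geq1/2$. Since $\nabla\varphi=-64w^2\theta\varphi$, we have $\int\norm{\nabla\varphi}=8w^2$. Moreover, $\norm{\nabla\chi}\leq2w\norm{\nabla\chi}_F\leq16w^2$ almost everywhere. So the probability density $\nu=\chi\varphi/\int\chi\varphi$ is Lipschitz, has compact support, and satisfies $\int\norm{\nabla\nu}\leq48w^2$.

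\emph{The score.} Let $p_\theta(x)$ be the density of the sample. Then
\[
\nabla_\theta\log p_\theta=\frac n2\,Q\big(\Sigma_\theta^{-1}\hat\Sigma_n\Sigma_\theta^{-1}-\Sigma_\theta^{-1}\big).
\]
The vectors $\Sigma_\theta^{-1}X_i$ have law $\Gauss(0,\Sigma_\theta^{-1})$, and $\norm{\Sigma_\theta^{-1}}\leq2$. We apply \eqref{eq:proj} to them. For the joint density $\rho(\theta,x)=\nu(\theta)p_\theta(x)$ this gives
\[
J:=\iint\norm{\nabla_\theta\rho}\,d\theta\,dx\leq C(\sqrt n\,w+w^2).
\]

\emph{Smoothing.} For $A\in\RR^{p\times p}$ and $s\geq0$ put $h_s(A)=\mean\norm{A+sQW}$. Symmetry and convexity give $h_s\geq sw$. For $s>0$ the function $h_s$ is smooth along $L$, with bounded first and second derivatives. It solves $\partial_sh_s=s\Delta h_s$, and $|\ip{\nabla h_s,B}|\leq\norm{B}$ for $B\in L$.

Let $\Psi$ be an estimator of finite risk, and let $D=\Sigma_\theta-\Psi(x)$, where $(\theta,x)$ has density $\rho$. Integration by parts in $\theta$ gives
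\[
\mean\Delta h_s(D)=-\iint\ip{\nabla h_s(D),\nabla_\theta\rho}\,d\theta\,dx\leq J.
\]
Integrating the heat equation, we get $sw\leq\mean h_s(D)\leq\mean\norm{D}+s^2J/2$. The choice $s=w/J$ yields
\[
\mean\norm{D}\geq\frac{w^2}{2J}\geq\frac{cw}{\sqrt n+w}.
\]
The maximal risk of $\Psi$ is at least this average risk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:entropy}]
\emph{Upper bound.} Let $A_x=T\big((\omega_\ell\cos(\ell x)/(p-\ell))_\ell\big)$. As in \cite{KR}, the spectral density of $P_\omega\Xi_n$ at $x$ equals $\ip{A_x,\Xi_n}$. Hence $R_n(\omega)\leq\mean\sup_x|\ip{A_x,\Xi_n}|$. We have $f_{A_x}^\flat=\frac1{2p}(f_M(\cdot-x)+f_M(\cdot+x))$, and $f_M$ is even. So Lemma~\ref{lem:symbol} gives
\begin{align*}
\norm{A_x-A_y}_F&\leq\sqrt{2/p}\,\norm{f_M(\cdot-x)-f_M(\cdot-y)}_2,\\
\norm{A_x-A_y}&\leq(2/p)\,\norm{f_M(\cdot-x)-f_M(\cdot-y)}_\infty.
\end{align*}
Likewise $\norm{A_x}_F\leq\sqrt{2/p}\,\norm{f_M}_2$ and $\norm{A_x}\leq(2/p)\norm{f_M}_\infty$. Apply \eqref{eq:chain} to $\{A_x\}_x\cup\{0\}$, and bound $\gamma_2$ and $\gamma_1$ by the entropy integrals.

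\emph{Reduction to a stationary process.} Let $\theta_j=\pi j/p$ for $0\leq j<2p$, and let $u_j,u_j'$ be the real and imaginary parts of $(2p)^{-1/2}(e^{is\theta_j})_s$. The matrices
\[
u_ju_j^T+u_j'u_j'^T=\frac1{2p}T\big((\cos\ell\theta_j)_\ell\big)
\]
sum to $\Id$. Apply Lemma~\ref{lem:chi}(ii), with coefficients $\xi_j,\xi_j'$, and condition on the variables $\eta_j=(\xi_j+\xi_j')/2$. These are independent copies of $\chi_{2n}^2/(2n)-1$. Put $F(x)=\sum_j\eta_jf_M(x-\theta_j)$ and $\mu=\mean\sup_x|F(x)+F(-x)|$. By Lemma~\ref{lem:symbol},
\[
R_n(\omega)\geq\frac1{2p}\mean\Big\Vert T\Big(\Big(\omega_\ell\sum_j\eta_j\cos\ell\theta_j\Big)_\ell\Big)\Big\Vert\geq\frac\mu{8p}.
\]
The law of $F$ is invariant under translation by $\theta_j$. Hence $\mean\sup_x|F(x)+F(2\theta_j-x)|=\mu$ for every $j$. As $F$ has degree less than $p$, the average of $F(2\theta_j-x)$ over $j$ is the constant Fourier coefficient $F_0$ of $F$. Thus $\mean\norm{F+F_0}_\infty\leq\mu$. Since $2|F_0|\leq\norm{F+F_0}_\infty$, we conclude that $R_n(\omega)\geq\mean\norm{F}_\infty/(12p)$.

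\emph{Lower bound by chaining functionals.} By Lemma~\ref{lem:chi}(i), $\mean\norm{F}_\infty$ does not increase when $\eta_j$ is replaced by $cg_j/\sqrt n$. Each $\eta_j$ is also an average of $n$ independent centered exponential variables. By Jensen's inequality and symmetrization, we may therefore instead replace $\eta_j$ by $\zeta_j/(2n)$.

For polynomials of degree at most $p/2$, sampling at the points $\theta_j$ multiplies $L^2$-norms by $\sqrt{2p}$. By \eqref{eq:grid}, it changes supremum norms by a factor of at most $5$. So \eqref{eq:MM} gives
\[
R_n(\omega)\geq c\brac{\frac{\gamma_2(\cO\cup\{0\},L^2)}{\sqrt{np}}+\frac{\gamma_1(\cO\cup\{0\},L^\infty)}{np}}.
\]

\emph{Passage to entropy integrals.} This is Fernique's argument for stationary processes, see \cite{Talagrand}. Let $(\alpha,r)$ be $(2,2)$ or $(1,\infty)$, and write $\gamma=\gamma_\alpha(\cO\cup\{0\},L^r)$. Then $\gamma$ dominates both $\norm{f_M}_r$ and $\diam\cO$. Give $\cO$ the image of the uniform probability measure on the circle, so that balls of equal radius have equal measure. Put
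\[
e_k=\inf\{\eps>0:N_r(\eps)\leq2^{2^k+1}\}.
\]
If $2\eps<e_k$, then $\cO$ contains more than $2^{2^k+1}$ disjoint balls of radius $\eps$. Any $2^{2^k}$ balls of this radius therefore cover measure at most $1/2$. It follows that the mean distance to any subset of $\cO$ with at most $2^{2^k}$ points is at least $e_k/4$.

Choose one point in each cell of an admissible sequence for $\cO$ and average over $\cO$. This gives $\gamma\geq\gamma_\alpha(\cO,L^r)\geq\frac14\sum_k2^{k/\alpha}e_k$. Consequently
\[
\int_0^\infty(\log N_r(\eps))^{1/\alpha}d\eps\leq C\Big(\diam\cO+\sum_{k\geq0}2^{k/\alpha}e_k\Big)\leq C\gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:band}]
We have $[\omega^2]\leq[\omega]\leq(m+1)/p$. So the upper bounds, including \eqref{eq:unmasked}, follow from Corollary~\ref{cor:explicit}.

For the lower bound let $b=\lfloor m/2\rfloor+1$ and $\phi_\ell=(1-\ell/b)_+$. The matrix $T(\phi)$ is positive semidefinite with unit diagonal. By Schur's inequality, entrywise multiplication by it does not increase the spectral norm. Since $\phi\omega=\phi$, this gives $R_n(\omega)\geq R_n(\phi)$.

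The spectral density of $T(\phi)$ is the Fej\'er kernel. It equals $b$ at $0$ and vanishes at $2\pi j/b$ for $0<j<b$. Its $b$ translates by multiples of $2\pi/b$ thus have norms and mutual distances at least $b$ in $L^\infty$. By the Cauchy--Schwarz inequality, these norms and distances are at least $\sqrt{b/2}$ in $L^2$. Hence $E_2(\phi)\geq c\sqrt{b\log(2b)}$ and $E_\infty(\phi)\geq cb\log(2b)$. Since $b-1\leq p/2$ and $b\asymp m$, Theorem~\ref{th:entropy} gives the lower bound.
\end{proof}

\end{document}
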